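\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
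\newcommand{\G}{\mathcal G}
\newcommand{\Sph}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}{\mathrm{gl}_1}

\title{Morava $K$-theory completion and $E_\infty$-coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unstable operations in Morava $K$-theory $K(n)$ give rise to an unstable Adams spectral sequence whose target is the Bousfield--Kan $K(n)$-completion of a space. We identify this target: for every space $X$, at every prime and height, it agrees in degrees above $n$ with the space of points of the $E_\infty$-coalgebra $L_{K(n)}\Sigma^\infty_+X$. This is a finite-height form of Mandell's theorem. With coefficients in a type $n$ complex, the spectral sequence converges to $K(n)$-local $v_n$-periodic homotopy for all spheres and for all $m$-fold loop spaces, where $m$ depends only on the prime and the height.
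\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a height $n\geq 1$, and let $K=K(n)$ be Morava $K$-theory, with any associative ring structure \cite{angeltveit}. The unstable operations in a cohomology theory form a rich algebraic structure. Bauer \cite{bauer} axiomatized it as a formal plethory, with Morava $K$-theory as a main example, in order to study the associated unstable Adams spectral sequence. The aim of this paper is to determine what that spectral sequence computes.

\begin{defn}
Let $E$ be an associative (that is, $E_1$) ring spectrum and $X$ a pointed space. The monad $X\mapsto\Omega^\infty(E\otimes\Sigma^\infty X)$ gives a cosimplicial resolution $X\to X_E^\bullet$. The \emph{$E$-completion} of $X$ is $X^\wedge_E=\Tot X_E^\bullet$.
\end{defn}

Since $K_*$ is a graded field, the homotopy spectral sequence of $X_K^\bullet$ has an algebraic $E_2$-term for every $X$. It takes the form
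\begin{equation}\label{uass}
\Ext^s_\G(\tilde K_*S^t,\tilde K_*X)\Longrightarrow\pi_{t-s}X^\wedge_K,
\end{equation}
where $\G$ is the comonad of unstable operations \cite{bcm,bt,bousfield-cosimplicial}; see \cite{bauer} for its relation to plethories. The target, however, is defined only as a totalization. For mod-$p$ homology there is an independent description, due to Mandell \cite{mandell}: the completion of a nilpotent space of finite type is the space of maps of $E_\infty$-algebras from $C^*(X;\bar{\mathbf F}_p)$ to $\bar{\mathbf F}_p$. Morava $K$-theory has no $E_\infty$-structure, so this statement has no literal analogue. We show that it has one with the $K$-local sphere as coefficients.

\begin{defn}\label{def:points}
Let $\one=L_K\Sph$ be the $K$-local sphere, and let $\Coalg$ be the $\infty$-category of $E_\infty$-coalgebras in $K$-local spectra. For a space $X$, the diagonal makes $C(X)=L_K\Sigma^\infty_+X$ an object of $\Coalg$. Its \emph{space of points} is
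\[
\Pt(X)=\Map_{\Coalg}(\one,C(X)).
\]
\end{defn}

There is an evident natural map $X\to\Pt(X)$. Our main result is the following.

\begin{thm}\label{thm:main}
For every pointed space $X$ there is a natural map
\[
X^\wedge_K\to\Pt(X)
\]
under $X$ whose homotopy fibers are $(n-1)$-truncated. In particular, at every base point it induces an isomorphism on $\pi_q$ for $q>n$ and a monomorphism on $\pi_n$.
\end{thm}

No finiteness, connectivity, or evenness is assumed of $X$. For finite complexes we can dualize.

\begin{corollary}\label{cor:mandell}
If $X$ is a finite pointed complex and $\one^X$ is its $E_\infty$-algebra of $K$-local cochains, then
\[
\pi_qX^\wedge_K\cong\pi_q\Map_{\CAlg}(\one^X,\one)\qquad\text{for all }q>n.
\]
The $n$-connected cover of $X^\wedge_K$ depends only on the augmented $E_\infty$-ring $\one^X$.
\end{corollary}

Theorem~\ref{thm:main} is a statement about the completion. It does not compare $X^\wedge_K$ with the homological localization of $X$, and we do not determine the difference between $X^\wedge_K$ and $\Pt(X)$ in degrees at most $n$. The essential case is that of the spaces which represent $K$-cohomology.

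\begin{thm}\label{thm:injectives}
Let $N$ be a $K$-module spectrum and $Y=\Omega^\infty N$. Then there is an equivalence $\Pt(Y)\simeq Y\times Y'$ under $Y$, where $Y'$ is an $n$-truncated pointed space.
\end{thm}

Our second group of results concerns periodic homotopy groups. Let $\Phi$ be the Bousfield--Kuhn functor at height $n$ and let $\Phi_K=L_K\Phi$. For a finite spectrum or complex $V$ and a spectrum $A$, write $A_V$ for the spectrum of maps from $V$ to $A$. If $V$ has type $n$, then $\pi_*\Phi_K(X)_V$ is the $K$-local form of the $v_n$-periodic homotopy of $X$ with coefficients in $V$. Let $\{P_kX\}$ be the Goodwillie tower of the identity.

\begin{thm}\label{thm:towers}
Let $E$ be an associative ring spectrum with $K_*E\neq0$, and let $V$ be a finite spectrum of type $n$. There is an isomorphism
\[
\{\Tot_s\Phi_K(X_E^\bullet)_V\}_s\simeq\{\Phi_K(P_kX)_V\}_k
\]
under $\Phi_K(X)_V$ of pro-objects in functors of the pointed space $X$.
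\end{thm}

Thus the $K$-local periodic unstable Adams towers based on $\Sph$, $MU$, $BP$, $E(n)$, and $K(n)$ are all pro-isomorphic. This bears on question (A4) of \cite[Section~8]{heuts-survey}, which asks how the first of them is related to the classical ones. For Morava $K$-theory, no periodization of the tower is needed, and we obtain a convergence theorem for \eqref{uass} with coefficients.

\begin{thm}\label{thm:convergence}
There is an integer $m$, depending only on $p$ and $n$, with the following property. Let $W$ be a finite pointed complex of type $n$ with a $v_n$-self map, and let $X$ be a simply connected sphere or any $m$-fold loop space. Then the $K$-based unstable Adams spectral sequence with coefficients in $W$ converges strongly:
\[
\Ext^s_\G(\tilde K_*\Sigma^tW,\tilde K_*X)\Longrightarrow\pi_{t-s}\Phi_K(X)_W.
\]
Its $E_\infty$-term has a horizontal vanishing line. For fixed $W$, one line works for all $m$-fold loop spaces.
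\end{thm}

Since $\Phi_K(\Omega^mX)=\Sigma^{-m}\Phi_K(X)$, the $K$-local periodic homotopy of an \emph{arbitrary} space $X$ is thus the target of a convergent spectral sequence. Its input is $K_*(\Omega^mX)$ with its unstable operations.

At height $1$, completions with respect to $K$-theory were studied in detail by Bendersky and Thompson \cite{bt} and by Bousfield \cite{bousfield-cosimplicial}. For mod-$p$ homology, French \cite{french} compared the unstable Adams spectral sequence with the one coming from Mandell's theorem. At height $n$, the use of $\one^X$ as a model for $X$ is due to Behrens and Rezk \cite{br,br-survey}. They identified the limit of the right hand tower in Theorem~\ref{thm:towers}, for finite $X$, with topological Andr\'e--Quillen cohomology. Heuts \cite{heuts} described the same tower for $v_n$-periodic spaces in terms of primitives of coalgebras, and Proposition~\ref{prop:goodwillie} below is a version of their results. The idea of comparing it with the resolution by $\Omega^\infty\Sigma^\infty$ goes back to Arone and Kankaanrinta \cite{ak}. These results concern periodic homotopy groups or the sphere spectrum. As far as I know, the homotopy groups of $\Pt(X)$ themselves have not previously been related to Morava $K$-theory completion.

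The proofs use one device twice. Following Pirashvili \cite{pirashvili}, the primitives of a coalgebra can be written as maps out of a certain functor $t$ on finite pointed sets. For an infinite loop space, the points can be written as maps from $t$ into spectra of units. If the space carries further algebraic structure, $t$ may be replaced by its Kan extension to the corresponding algebraic theory. For the theory of $m$-fold loop spaces, Kuhn's splitting \cite{kuhn-splitting} makes this Kan extension compact, which forces the tower of primitives to be pro-constant. For the theory of $k(n)$-modules, it is acyclic at all heights below $n$. It therefore does not see the lower-height part of the fiber of Rezk's logarithm \cite{rezk}, which compares points with primitives.

\subsection{Outline of the paper}
In Section~\ref{sec:small} we recall what we need about telescopic functors and study the functor $t$. Section~\ref{sec:prim} introduces the tower of primitives of a space, and Section~\ref{sec:loops} shows that it is pro-constant on iterated loop spaces. Theorem~\ref{thm:injectives} is proved in Section~\ref{sec:points}. Section~\ref{sec:uass} contains the proofs of the remaining results stated above. Appendix~\ref{app} collects some facts about towers.

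\section*{List of notations}

We work with $\infty$-categories throughout.

\begin{list}{}{\labelwidth 12ex \leftmargin 14ex \labelsep 2ex \itemsep 2pt \parsep 0pt}
\item[$A_V$] the mapping spectrum $\Hom(V,A)$
\item[$C(X)$, $\Pt(X)$] the coalgebra of a space and its points, Def.~\ref{def:points}
\item[$c$] the comparison map $\Phi\to\Pi$, \eqref{eq:c}
\item[$F_X$, $t$] functors on $\Gamma$, Def.~\ref{def:t}
\item[$\Gamma$] finite pointed sets, with objects $[k]=\{0,1,\dots,k\}$
\item[$\Hom$] the mapping spectrum in a stable $\infty$-category
\item[$k(n)$] the connective cover of $K$
\item[$L$, $L_K$, $L_n$] localization at $T(n)$, at $K(n)$, and at $E(n)$
\item[$\ell$] the Kan extension of $t$, Lemma~\ref{lem:kan}
\item[$\Pi$, $\Pi_k$] the primitives of a space, Def.~\ref{def:prim}
\item[$Q$] the functor $\Omega^\infty\Sigma^\infty$
\item[$\Spc$, $\Spc_*$, $\Sp$] spaces, pointed spaces, spectra
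\item[$V$] a finite spectrum of type $n$
\end{list}

\section{Small functors}\label{sec:small}

\subsection{Telescopic functors}

We use the following standard facts. The functor $A\mapsto A_V$ is conservative on $T(n)$-local spectra, and there are natural equivalences
\begin{equation}\label{eq:smashing}
(LA)_V\simeq(L\Sph)_V\otimes A,\qquad (L_KA)_V\simeq\one_V\otimes A.
\end{equation}
By Kuhn's theorem \cite{kuhn-tate}, if a finite group $G$ acts on a $T(n)$-local spectrum $A$, then the norm is an equivalence
\begin{equation}\label{eq:tate}
L(A_{hG})\simeq A^{hG}.
\end{equation}

The Bousfield--Kuhn functor $\Phi\colon\Spc_*\to\Sp_{T(n)}$ comes with a natural equivalence $\Phi\Omega^\infty\simeq L$ \cite{bousfield-telescopic,kuhn-guide}. For a finite pointed complex $W$ of type $n$ with a $v_n$-self map $v\colon\Sigma^dW\to W$, there is a natural equivalence
\begin{equation}\label{eq:telescope}
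\Omega^\infty\bigl(\Phi(X)_W\bigr)\simeq\colim_i\Map_*(\Sigma^{id}W,X).
\end{equation}
Such complexes exist by \cite{hs}. The functor $\Phi$ preserves finite limits and depends only on the base point component, and $\Phi_V=\Phi(-)_V$ preserves filtered colimits.

Applying $\Phi$ to $X\to QX$ gives a natural map $\eta\colon\Phi(X)\to L\Sigma^\infty X$. For any map $f\colon X\to\Omega^\infty A$ with adjoint $f^\sharp\colon\Sigma^\infty X\to A$, we have
\begin{equation}\label{eq:triangle}
\Phi(f)=Lf^\sharp\circ\eta.
\end{equation}
The case where $f$ is the identity is Kuhn's splitting.

\subsection{Smallness}

Let $\A$ be a small pointed $\infty$-category. For $P\in\A$, write $h_P=\Sigma^\infty_+\Map(-,P)$ and $\bar h_P=\Sigma^\infty\Map(-,P)$. Localizations of functors are taken objectwise. The category $\Fun(\A^\op,\Sp_{T(n)})$ is compactly generated by the objects $V\otimes Lh_P$. Indeed, these corepresent the functors $F\mapsto F(P)_V$, which are jointly conservative and preserve colimits by \eqref{eq:smashing}.

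\begin{defn}
A functor $u\colon\A^\op\to\Sp$ is \emph{small} if $V\otimes Lu$ is compact in $\Fun(\A^\op,\Sp_{T(n)})$.
\end{defn}

By the thick subcategory theorem \cite{hs}, this does not depend on $V$. It is equivalent to $V\otimes Lu$ lying in the thick subcategory generated by the $V\otimes Lh_P$. Left Kan extension along a functor $\A\to\A'$ preserves representables and commutes with $V\otimes L(-)$, so it preserves small functors.

\subsection{The functor \texorpdfstring{$t$}{t}}

\begin{defn}\label{def:t}
For a pointed space $X$, define functors $F_X,t\colon\Gamma^\op\to\Sp$ by
\[
F_X(S)=\Sigma^\infty\Map_*(S,X),\qquad t(S)=\Hom(\Sigma^\infty S,\Sph).
\]
\end{defn}

Thus $F_X[k]=\Sigma^\infty X^{\times k}$ and $t[k]=\Sph^{\oplus k}$.

For $k\geq1$, let $\sigma_k$ be the quotient of $\bar h_{[k]}$ by the subfunctor of nonsurjective maps. Then $\sigma_k(S)$ is the sum of copies of $\Sph$ indexed by the pointed surjections $S\to[k]$, which $\Sigma_k$ permutes freely. Equivalently, $\sigma_k$ is the total cofiber of the cube $I\mapsto\bar h_{I_+}$, where $I\subseteq\{1,\dots,k\}$. So if $F[0]=0$, then $\Hom(\sigma_k,F)$ is the total fiber of the cube $I\mapsto F(I_+)$.

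\begin{lemma}\label{lem:skeleta}
The functor $t$ is the colimit of a sequence $0=t_0\to t_1\to t_2\to\cdots$ of small functors, with $t_1=\bar h_{[1]}$ and
\[
t_k/t_{k-1}\simeq(B_k\otimes\sigma_k)_{h\Sigma_k}
\]
for certain finite spectra $B_k$ with $\Sigma_k$-action.
\end{lemma}

\begin{proof}
Suppose we have a functor $t_{k-1}$ with finite values and a map $t_{k-1}\to t$ which is an equivalence on $[i]$ for all $i<k$. Let $u$ be its cofiber and put $B_k=u[k]$. Since $u$ vanishes on smaller sets, $B_k=\Hom(\sigma_k,u)$. The evaluation map
\[
(B_k\otimes\sigma_k)_{h\Sigma_k}\to u
\]
is an equivalence on $[i]$ for $i\leq k$, and its source has finite values because the action on surjections is free. Let $t_k$ be the pullback of this map along $t\to u$. This continues the induction, and the colimit of the $t_k$ is $t$.

For an objectwise $T(n)$-local functor $F$, equations \eqref{eq:tate} and \eqref{eq:smashing} give
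\[
\Hom(V\otimes t_k/t_{k-1},F)\simeq\bigl(\Hom(B_k\otimes\sigma_k,F)_V\bigr)_{h\Sigma_k}.
\]
The right hand side preserves colimits in $F$. So $t_k/t_{k-1}$ is small, and hence so is $t_k$.
\end{proof}

\subsection{Change of theory}\label{subsec:theories}

We consider two left adjoint functors $j$ defined on $\Spc_*$:
\begin{enumerate}
\item for $m\geq1$, the functor $j=\Sigma^m$ to pointed spaces;
\item the functor $j=k(n)\otimes\Sigma^\infty(-)$ to connective left $k(n)$-modules.
\end{enumerate}
In each case let $\A$ be the full subcategory of the target on the objects $jS$ for $S\in\Gamma$. We call these categories $\A_m$ and $\A_{k(n)}$. Restriction $j^*$ along $j\colon\Gamma\to\A$ has a left adjoint $j_!$ on spectrum-valued presheaves.

\begin{lemma}\label{lem:kan}
The functor $\ell=j_!t$ is given by $\ell(P)=\Hom(\Sigma^\infty P,\Sigma^\infty S^m)$ on $\A_m$, and by $\ell(P)=\Hom_{k(n)}(P,k(n))$ on $\A_{k(n)}$.
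\end{lemma}

\begin{proof}
Write $\ell$ for the functor given by these formulas. For a pointed space $Z$, the functor $j$ induces a natural map
\[
j_!F_Z\to\Sigma^\infty\Map(-,jZ).
\]
It is an equivalence when $Z$ is a finite set, since then $F_Z=\bar h_Z$. Both sides preserve sifted colimits in $Z$, because finite products, $\Omega^m\Sigma^m$, and $\Omega^\infty(k(n)\otimes\Sigma^\infty-)$ do \cite[Sections~1.4.3 and~5.2.6]{ha}. It is therefore an equivalence for all $Z$.

There are natural stabilization maps
\[
F_Z\to t\otimes\Sigma^\infty Z\qquad\text{and}\qquad\Sigma^\infty\Map(-,jZ)\to\ell\otimes\Sigma^\infty Z.
\]
For $Z=S^a$ they are objectwise $(2a-1)$-connected, by the Freudenthal theorem. Hence
\[
j_!t\simeq\colim_a\Sigma^{-a}j_!F_{S^a}\simeq\colim_a\Sigma^{-a}\Sigma^\infty\Map(-,jS^a)\simeq\ell.\qedhere
\]
\end{proof}

\section{The primitives of a space}\label{sec:prim}

\begin{defn}\label{def:prim}
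For a pointed space $X$, let
\[
\Pi_k(X)=\Hom(t_k,LF_X),\qquad\Pi(X)=\Hom(t,LF_X)=\lim_k\Pi_k(X).
\]
\end{defn}

Since $\Phi$ preserves finite products, there is a map
\[
t(S)\otimes\Phi(X)\simeq\Phi(\Map_*(S,X))\xrightarrow{\eta}LF_X(S),
\]
natural in $S$ and $X$. Its adjoint is a natural transformation
\begin{equation}\label{eq:c}
c\colon\Phi(X)\to\Pi(X),
\end{equation}
whose projection to $\Pi_1(X)=L\Sigma^\infty X$ is $\eta$.

\begin{lemma}\label{lem:layers}\leavevmode
\begin{enumerate}
\item The fiber of $\Pi_k(X)_V\to\Pi_{k-1}(X)_V$ is
\[
(L\Sph)_V\otimes\bigl(B_k^\vee\otimes(\Sigma^\infty X)^{\otimes k}\bigr)_{h\Sigma_k}.
\]
In particular, $(\Pi_k)_V$ is $k$-excisive and preserves sifted colimits.
\item The functor $(\Pi_k)_V$ lies in the thick subcategory of $\Fun(\Spc_*,\Sp)$ generated by the functors $X\mapsto(L\Sigma^\infty X^{\times i})_V$.
\item The natural map $(L_K\Pi_k(X))_V\to\Hom(t_k,L_KF_X)_V$ is an equivalence.
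\end{enumerate}
\end{lemma}

\begin{proof}
By the stable splitting of products, the composite
\[
\Hom(\sigma_k,LF_X)\to L\Sigma^\infty X^{\times k}\to L\Sigma^\infty X^{\wedge k}
\]
is an equivalence, and it is $\Sigma_k$-equivariant. Now (1) follows from Lemma~\ref{lem:skeleta}, \eqref{eq:tate}, and \eqref{eq:smashing}. Statements (2) and (3) hold with $t_k$ replaced by a representable functor, and so they hold for every small functor.
\end{proof}

The next lemma is a form of Pirashvili's vanishing lemma in functor homology.

\begin{lemma}\label{lem:products}
The functor $\Pi$ preserves finite products.
\end{lemma}

\begin{proof}
Clearly $\Pi(*)=0$. We have
\[
LF_{X\times X'}\simeq LF_X\oplus LF_{X'}\oplus\Delta^*H,
\]
where $\Delta\colon\Gamma\to\Gamma\times\Gamma$ is the diagonal and $H(S,S')=L(F_X(S)\otimes F_{X'}(S'))$. We must show that $\Hom(t,\Delta^*H)=0$.

The wedge $\vee$ is left adjoint to $\Delta$, so $\vee^*$ is left adjoint to $\Delta^*$. Likewise, the projection $q_1\colon\Gamma\times\Gamma\to\Gamma$ is left adjoint to $S\mapsto(S,[0])$, and similarly for $q_2$. Since $\vee^*t=q_1^*t\oplus q_2^*t$, we find
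\[
\Hom(t,\Delta^*H)\simeq\Hom(t,H(-,[0]))\oplus\Hom(t,H([0],-))=0.\qedhere
\]
\end{proof}

\section{The primitives of iterated loop spaces}\label{sec:loops}

\begin{prop}\label{prop:small}
There is an integer $m\geq2$, depending only on $p$ and $n$, such that the functor $\ell$ on $\A_m$ is small.
\end{prop}

\begin{proof}
Since $V\otimes\Phi$ preserves filtered colimits,
\[
V\otimes L\Sph\simeq V\otimes\Phi(QS^0)\simeq\colim_mV\otimes\Phi(\Omega^mS^m).
\]
The left hand side is compact in $\Sp_{T(n)}$, so its identity factors through a finite stage. Thus for some $m\geq2$ the map
\begin{equation}\label{eq:section}
V\otimes\Phi(S^m)\to V\otimes\Phi(QS^m)
\end{equation}
has a section.

For $P\in\A_m$, consider the map $\Map_*(P,S^m)\to\Map_*(P,QS^m)=\Omega^\infty\ell(P)$. By \eqref{eq:triangle}, its image under $V\otimes\Phi$ factors naturally as
\[
V\otimes\Phi(\Map_*(P,S^m))\xrightarrow{\eta}V\otimes L\bar h_{S^m}(P)\to V\otimes L\ell(P).
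\]
Because $\Phi$ preserves finite limits, this composite is the result of applying $\Hom(\Sigma^\infty P,-)$ to \eqref{eq:section}. It therefore has a section which is natural in $P$. So $V\otimes L\ell$ is a retract of the compact object $V\otimes L\bar h_{S^m}$. Smallness does not depend on $V$, so this $m$ serves for all $V$.
\end{proof}

We fix such an $m$ for the rest of the paper.

\begin{corollary}\label{cor:proconstant}
The map $\Pi(\Omega^mX)_V\to\{\Pi_k(\Omega^mX)_V\}_k$ is a pro-isomorphism of functors of $X$. In particular, $\Pi(\Omega^m-)_V$ is a retract of $\Pi_k(\Omega^m-)_V$ for some $k$.
\end{corollary}

\begin{proof}
The functor $LF_{\Omega^mX}$ is the restriction along $j\colon\Gamma\to\A_m$ of $L\Sigma^\infty\Map_*(-,X)$. Therefore
\[
\Pi_k(\Omega^mX)_V\simeq\Hom\bigl(V\otimes Lj_!t_k,\;L\Sigma^\infty\Map_*(-,X)\bigr),
\]
and similarly for $\Pi$ with $\ell$ in place of $j_!t_k$. The objects $V\otimes Lj_!t_k$ are compact by Lemma~\ref{lem:skeleta}, and their colimit $V\otimes L\ell$ is compact by Proposition~\ref{prop:small}. Now apply Lemma~\ref{lem:towers}(4) and (1).
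\end{proof}

Since $\Omega^\infty N=\Omega^m(\Omega^\infty\Sigma^mN)$, the corollary also applies to infinite loop spaces, naturally in the spectrum $N$. We now identify the limit of the tower.

\begin{lemma}\label{lem:infiniteloop}
The map $c$ is an equivalence on infinite loop spaces.
\end{lemma}

\begin{proof}
Let $G(N)=\Pi(\Omega^\infty N)_V$ for connective spectra $N$. This functor is a retract of $\Pi_k(\Omega^\infty N)_V$, so it preserves sifted colimits by Lemma~\ref{lem:layers}(1). It preserves finite sums by Lemma~\ref{lem:products}. Hence it preserves all colimits, and it agrees with its linearization
\[
\partial G(N)=\colim_a\Sigma^{-a}G(\Sigma^aN).
\]

Apply $\partial$ to the pro-isomorphism $G\to\{\Pi_k(\Omega^\infty-)_V\}$. The spectrum $(\Sigma^\infty\Omega^\infty\Sigma^aN)^{\otimes k}$ is $ka$-connective, and $\partial$ commutes with homotopy orbits and with tensoring by a fixed spectrum. So by Lemma~\ref{lem:layers}(1), $\partial$ kills the layers of degree $k\geq2$. It also inverts the counit $\Sigma^\infty\Omega^\infty N\to N$. It follows that the composite
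\[
G(N)\to(L\Sigma^\infty\Omega^\infty N)_V\to(LN)_V
\]
is an equivalence. By \eqref{eq:triangle}, its composite with $c_V$ is the identity of $(LN)_V$. So $c_V$, and hence $c$, is an equivalence.
\end{proof}

\begin{lemma}\label{lem:exact}
The functor $H(X)=\Pi(\Omega^mX)_V$ preserves filtered colimits and fiber sequences.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:proconstant} and Lemma~\ref{lem:layers}(1), $H$ takes a sifted cocone to a colimit diagram whenever $\Omega^m$ does. This proves the first claim.

Let $F\to X\to B$ be a fiber sequence, and assume first that $\pi_mX\to\pi_mB$ is surjective. Let $X_\bullet$ and $F_\bullet$ be the \v Cech nerves of $X\to B$ and $F\to*$. Then $|\Omega^mX_\bullet|\simeq\Omega^mB$ and $|\Omega^mF_\bullet|\simeq*$, so
\[
|H(X_\bullet)|\simeq H(B),\qquad|H(F_\bullet)|\simeq0.
\]
The first projections $X_q\to X$ and $F_q\to F$ both have fiber $F^{\times q}$, and the diagonals are compatible sections. After looping, these fibrations split as products. By Lemma~\ref{lem:products}, we get compatible decompositions
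\[
H(X_q)\simeq H(F^{\times q})\oplus H(X),\qquad H(F_q)\simeq H(F^{\times q})\oplus H(F).
\]
The cofiber of $H(F_\bullet)\to H(X_\bullet)$ is therefore the constant simplicial spectrum on the cofiber of $H(F)\to H(X)$. Realizing, we see that this cofiber is $H(B)$.

By Lemma~\ref{lem:infiniteloop}, $H$ vanishes on Eilenberg--Mac Lane spaces, since $\Phi$ does. Applying the case just treated to the Whitehead tower of $X$, we find that $H$ inverts the map to $X$ from any of its connected covers. Thus $H$ inverts every map which is an isomorphism on homotopy groups in high degrees. For a general fiber sequence, we may therefore replace $X$ and $B$ by their $m$-connected covers, and the first case applies.
\end{proof}

\begin{prop}\label{prop:loops}
The map $c\colon\Phi(\Omega^mX)_V\to\{\Pi_k(\Omega^mX)_V\}_k$ is a pro-isomorphism of functors of $X$.
\end{prop}

\begin{proof}
Let $H'(X)=\Phi(\Omega^mX)_V$. By Corollary~\ref{cor:proconstant}, it remains to show that $c\colon H'\to H$ is an equivalence.

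Both functors are reduced and preserve fiber sequences. By induction over cells, the natural map $H(\Map_*(W,X))\to H(X)_W$ is an equivalence for every finite pointed complex $W$, and likewise for $H'$. Take $W$ of type $n$ with a $v_n$-self map $v$. Both functors have $T(n)$-local values and preserve filtered colimits, and $v$ is a $T(n)$-equivalence. So both invert the map
\[
\Map_*(W,X)\to\colim_i\Map_*(\Sigma^{id}W,X).
\]
The target is an infinite loop space by \eqref{eq:telescope}, so $c$ is an equivalence on it by Lemma~\ref{lem:infiniteloop}. Hence $H'(X)_W\to H(X)_W$ is an equivalence, and therefore so is $H'(X)\to H(X)$.
\end{proof}

\begin{prop}\label{prop:goodwillie}
The map $c\colon\Phi_V\to\{(\Pi_k)_V\}$ is the Goodwillie tower of $\Phi_V$. Thus $\Pi_k(X)_V\simeq\Phi(P_kX)_V$, naturally in $k$ and $X$.
\end{prop}

\begin{proof}
In this proof $P_k$ also denotes the $k$-excisive approximation of a functor. Let $G$ be the fiber of $\Phi_V\to(\Pi_k)_V$. The target is $k$-excisive, so we must show that $P_kG=0$.

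We first show that $P_k(GQ)=0$. By Proposition~\ref{prop:loops}, the map $\Phi_VQ\to\{(\Pi_i)_VQ\}_i$ is a pro-isomorphism. The functor $(\Sigma^\infty QX)^{\otimes i}$ is the diagonal of a functor which is reduced in each of $i$ variables, so $P_k$ kills it for $i>k$ \cite[Lemma~3.2]{goodwillie}. By Lemma~\ref{lem:layers}(1), the tower $\{P_k((\Pi_i)_VQ)\}_i$ is constant for $i\geq k$. Hence $P_k(GQ)=0$.

We have $P_0G=0$. Suppose that $P_{i-1}G=0$ for some $i\leq k$. Then $P_iG$ is a finitary homogeneous functor, so it factors through $\Sigma^\infty$ \cite{goodwillie}. The counit $\Sigma^\infty QX\to\Sigma^\infty X$ therefore gives a retraction of $P_iG\to(P_iG)Q$. The canonical map $G\to P_iG$ thus factors as
\[
G\to GQ\to(P_iG)Q\to P_iG.
\]
Applying $P_i$ shows that $P_iG$ is a retract of $P_i(GQ)=0$. By induction, $P_kG=0$.

The last statement holds because $\Phi_V$ commutes with the finite limits and sequential colimits used to construct $P_k$.
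\end{proof}

\section{The points of Morava \texorpdfstring{$K$}{K}-theory spaces}\label{sec:points}

Let $N$ be a connective spectrum and $Y=\Omega^\infty N$. Then $\Map_*(S,Y)=\Omega^\infty(t(S)\otimes N)$ is an infinite loop space, so
\[
R_Y(S)=C(\Map_*(S,Y))
\]
is a functor from $\Gamma^\op$ to $K$-local $E_\infty$-rings. The functor $C\Omega^\infty$ from connective spectra to $K$-local $E_\infty$-rings is left adjoint to the spectrum of units $\gl$. The unit of this adjunction is a map $t\otimes N\to\gl R_Y$, and we denote its adjoint by
\[
\gamma\colon N\to\Hom(t,\gl R_Y).
\]

\begin{lemma}\label{lem:units}
There is an equivalence $\Pt(Y)\simeq\Omega^\infty\Hom(t,\gl R_Y)$ under which the map $Y\to\Pt(Y)$ becomes $\Omega^\infty\gamma$.
\end{lemma}

\begin{proof}
The product in $\Coalg$ is the tensor product. Thus $C\colon\Spc\to\Coalg$ preserves finite products, and so does its right adjoint $\Map_{\Coalg}(\one,-)$. The adjunction therefore passes to commutative monoids. In particular $\Pt(Y)$ is a grouplike commutative monoid, and
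\[
\Pt(Y)\simeq\Map_{\CMon(\Spc)}(QS^0,\Pt(Y))\simeq\Map_{\CMon(\Coalg)}(C(QS^0),C(Y)).
\]
The map from $Y=\Map_{\CMon(\Spc)}(QS^0,Y)$ is given by applying $C$.

For any symmetric monoidal $\infty$-category $\C$, there is a canonical equivalence between $E_\infty$-algebras in $E_\infty$-coalgebras in $\C$ and $E_\infty$-coalgebras in $\CAlg(\C)$; see \cite[Section~3.3]{elliptic} or \cite[Section~2.1]{raksit}. The tensor product is the coproduct in $\CAlg(\C)$, so the latter form a full subcategory of $\Fun(\Gamma^\op,\CAlg(\C))$ \cite[Section~2.4.2]{ha}. For $\C=\Spc$, coalgebra structures are unique, and $Y$ corresponds to the functor $S\mapsto\Map_*(S,Y)$. Applying the symmetric monoidal functor $L_K\Sigma^\infty_+$, we see that the bialgebra $C(Y)$ corresponds to $R_Y$, naturally in $Y$.

Since $R_{QS^0}=C(\Omega^\infty t)$, we obtain
\[
\Pt(Y)\simeq\Map(C(\Omega^\infty t),R_Y)\simeq\Map(t,\gl R_Y).
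\]
A point $y\colon\Sph\to N$ of $Y$ is sent to $t\xrightarrow{t\otimes y}t\otimes N\to\gl R_Y$, as claimed.
\end{proof}

We first compute the right hand side after $K$-localizing the units. The identification used here is the logarithm of \cite{rezk}.

\begin{lemma}\label{lem:log}
The composite
\[
N\xrightarrow{\gamma}\Hom(t,\gl R_Y)\to\Hom(t,L_K\gl R_Y)
\]
exhibits its target as $L_KN$.
\end{lemma}

\begin{proof}
There is a natural splitting $R_Y\simeq\one\oplus L_KF_Y$ of spectra. With the unit element as base point, it gives a decomposition of functors to pointed spaces
\[
\Omega^\infty R_Y\simeq(\Omega^\infty\one,1)\times\Omega^\infty L_KF_Y.
\]
The canonical map from $\Map_*(S,Y)$ is constant in the first factor and is the Hurewicz map in the second. The space $\Omega^\infty\gl R_Y$ is a union of components of $\Omega^\infty R_Y$. Applying $\Phi_K$, we see that $L_K\gl R_Y$ is the sum of a constant functor and $L_KF_Y$. The map from $t\otimes L_KN$ to the second summand is $L_K\eta$.

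There are no nonzero maps from $t$ to a constant functor, because $[0]$ is terminal in $\Gamma^\op$ and $t[0]=0$. So the target in the lemma is $\Hom(t,L_KF_Y)$, and the map to it from $L_KN=\Phi_K(Y)$ is induced by $c$. By Lemma~\ref{lem:layers}(3),
\[
\Hom(t,L_KF_Y)_V\simeq\lim_k\,(L_K\Pi_k(Y))_V.
\]
The pro-isomorphism of Proposition~\ref{prop:loops} remains one after applying $L_K$, so this limit is $\Phi_K(Y)_V$.
\end{proof}

So far $N$ was arbitrary. The module structure enters in the next step. We use the following theorem of Ando, Hopkins, and Rezk \cite[Theorem~4.11]{ahr}: if $R$ is an $E(n)$-local $E_\infty$-ring, then the fiber of $\gl R\to L_n\gl R$ has no homotopy in degrees above $n$.

\begin{lemma}\label{lem:discrepancy}
If $N$ is a connective $k(n)$-module, then the fiber of
\[
\Hom(t,\gl R_Y)\to\Hom(t,L_K\gl R_Y)
\]
has no homotopy in degrees above $n$.
\end{lemma}

\begin{proof}
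Factor the localization as $\gl R_Y\to L_n\gl R_Y\to L_K\gl R_Y$, and let $\delta$ and $\epsilon$ be the fibers of the two maps. The values of $\delta$ have no homotopy above degree $n$, and the values of $t$ are connective. So $\Hom(t,\delta)$ has no homotopy above degree $n$. It remains to show that $\Hom(t,\epsilon)=0$.

The functor $R_Y$ is the restriction along $j\colon\Gamma\to\A_{k(n)}$ of the functor
\[
R'(P)=C(\Omega^\infty\Hom_{k(n)}(P,N)),
\]
which also takes values in $K$-local $E_\infty$-rings. Hence $\epsilon=j^*\epsilon'$, where $\epsilon'$ is the fiber of $L_n\gl R'\to L_K\gl R'$. By Lemma~\ref{lem:kan},
\[
\Hom(t,\epsilon)\simeq\Hom(\ell,\epsilon').
\]
The values of $\epsilon'$ are $E(n-1)$-local, by the chromatic fracture square. The values of $\ell$ are finite sums of copies of $k(n)$, which is $E(n-1)$-acyclic. So this mapping spectrum vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injectives}]
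Replace the given $K$-module by its connective cover $N$. This is a $k(n)$-module, and $N\to L_KN$ is an equivalence on $\Omega^\infty$. By Lemmas~\ref{lem:units} and~\ref{lem:log}, there are infinite loop maps
\[
Y\to\Pt(Y)\to\Omega^\infty L_KN
\]
whose composite is an equivalence. Thus $\Pt(Y)\simeq Y\times Y'$ under $Y$, where $Y'$ is the fiber of the second map. This fiber is $n$-truncated by Lemma~\ref{lem:discrepancy}.
\end{proof}

\section{Completion and the unstable Adams spectral sequence}\label{sec:uass}

\subsection{Descent}

\begin{lemma}\label{lem:descent}
Let $E$ be an associative ring spectrum with $K_*E\neq0$. For every $i\geq0$, the map
\[
C(X^{\times i})_V\to\bigl\{\Tot_sC((X_E^\bullet)^{\times i})_V\bigr\}_s
\]
is a pro-isomorphism of functors of $X$. In particular, $C(X)^{\otimes i}\simeq\Tot C(X_E^\bullet)^{\otimes i}$ in $K$-local spectra.
\end{lemma}

\begin{proof}
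The case $i=0$ is trivial, so let $i\geq1$. Consider the spectra $M$ for which
\[
M\otimes(\Sigma^\infty_+X)^{\otimes i}\to\bigl\{\Tot_sM\otimes(\Sigma^\infty_+X_E^\bullet)^{\otimes i}\bigr\}_s
\]
is a pro-isomorphism of functors. They form a thick subcategory. The coaugmented cosimplicial object $E\otimes\Sigma^\infty_+X\to E\otimes\Sigma^\infty_+X_E^\bullet$ is naturally split, and so is its $i$th tensor power. By Lemma~\ref{lem:towers}(3), the subcategory contains $E^{\otimes i}\otimes A$ for every spectrum $A$, and hence also the retract $E\otimes A$. It therefore contains the thick tensor ideal generated by $E$.

This ideal contains $K$, since $K\otimes E$ is a nonzero sum of suspensions of $K$. The spectrum $\one_V$ lies in the thick tensor ideal generated by $K$ \cite[Section~8]{hovey-strickland}. Taking $M=\one_V$ and using \eqref{eq:smashing} proves the first claim. The second follows by passing to the limit, as $(-)_V$ is conservative.
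\end{proof}

\begin{lemma}\label{lem:pointsdescent}
The map $\Pt(X)\to\Tot\Pt(X_K^\bullet)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\D$ be the opposite of the category of $K$-local spectra, so that $\Coalg^\op=\CAlg(\D)$. This is a full subcategory of the sections of $\D^\otimes\to\Gamma$. By the end formula for natural transformations \cite[Proposition~5.1]{ghn}, the space $\Map_{\CAlg(\D)}(A,B)$ is naturally a limit, over the twisted arrow category of $\Gamma$, of a diagram whose value at $\alpha\colon[a]\to[b]$ is
\[
\prod_{r=1}^b\Map_\D\bigl(A^{\otimes\alpha^{-1}(r)},B\bigr).
\]
Take $A=C(X)$ and $B=\one$. This exhibits the functor $\Pt$ as a limit of finite products of the functors $X\mapsto\Omega^\infty(C(X)^{\otimes i})$. Each of these takes $X\to X_K^\bullet$ to a limit diagram by Lemma~\ref{lem:descent}, and hence so does $\Pt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:mandell}]
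The map is
\[
X^\wedge_K=\Tot X_K^\bullet\to\Tot\Pt(X_K^\bullet)\simeq\Pt(X),
\]
using Lemma~\ref{lem:pointsdescent}. Each $X_K^q$ is the infinite loop space of a $K$-module. By Theorem~\ref{thm:injectives}, the homotopy fibers of $X_K^q\to\Pt(X_K^q)$ are path spaces in an $n$-truncated space, so they are $(n-1)$-truncated. Maps with $(n-1)$-truncated fibers are closed under limits. This proves the theorem.

If $X$ is finite, then $C(X)$ is dualizable with dual $\one^X$. Duality identifies $\Pt(X)$ with $\Map_{\CAlg}(\one^X,\one)$, which gives the corollary.
\end{proof}

\subsection{Periodic homotopy groups}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Consider the double tower of functors of $X$
\[
A_{s,k}=\Tot_s\bigl(L_K\Pi_k(X_E^\bullet)\bigr)_V.
\]
For fixed $k$, the map $(L_K\Pi_k(X))_V\to\{A_{s,k}\}_s$ is a pro-isomorphism, by Lemmas~\ref{lem:layers}(2) and~\ref{lem:descent}.

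For each $q$, the space $X_E^q$ is the infinite loop space of a spectrum which depends functorially on $X$. So the cosimplicial map
\[
\Phi_K(X_E^\bullet)_V\to\{(L_K\Pi_k(X_E^\bullet))_V\}_k
\]
is a pro-isomorphism of functors in each cosimplicial degree, by Proposition~\ref{prop:loops}. Since $\Tot_s$ is a finite limit, $\Tot_s\Phi_K(X_E^\bullet)_V\to\{A_{s,k}\}_k$ is a pro-isomorphism for fixed $s$.

By Lemma~\ref{lem:towers}(2), we obtain pro-isomorphisms
\[
\{\Tot_s\Phi_K(X_E^\bullet)_V\}_s\to\{A_{s,k}\}_{s,k}\leftarrow\{(L_K\Pi_k(X))_V\}_k
\]
under $\Phi_K(X)_V$. Proposition~\ref{prop:goodwillie} identifies the tower on the right with $\{\Phi_K(P_kX)_V\}_k$.
\end{proof}

We recall the description of the $E_2$-term. Taking homotopy groups identifies the homotopy category of $K$-modules with graded $K_*$-modules. The comonad $K\otimes\Sigma^\infty\Omega^\infty$ therefore induces a comonad $\G$ on graded $K_*$-modules, and $\tilde K_*Z$ is a $\G$-coalgebra for each pointed space $Z$. For a $K$-module $N$,
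\[
[Z,\Omega^\infty N]\cong\Hom_{K_*}(\tilde K_*Z,\pi_*N)\cong\Hom_\G(\tilde K_*Z,\tilde K_*\Omega^\infty N),
\]
and $\tilde K_*X_K^\bullet$ is the standard $\G$-resolution of $\tilde K_*X$. Thus
\[
\pi^s\pi_t\Map_*(Z,X_K^\bullet)=\Ext^s_\G(\tilde K_*\Sigma^tZ,\tilde K_*X).
\]

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Let $m$ be as in Proposition~\ref{prop:small}. The self map of $W$ is a $K$-equivalence, and each $X_K^q$ is the infinite loop space of a $K$-local spectrum. So \eqref{eq:telescope} gives an equivalence of cosimplicial spaces
\[
\Map_*(W,X_K^\bullet)\simeq\Omega^\infty\bigl(\Phi_K(X_K^\bullet)_W\bigr).
\]
The spectral sequence in question, extended to all $t$ by periodicity, is therefore that of the tower of spectra $\{\Tot_s\Phi_K(X_K^\bullet)_W\}$. By Theorem~\ref{thm:towers}, this tower is pro-isomorphic to $\{\Phi_K(P_kX)_W\}$.

If $X$ is a simply connected sphere, then $X\to P_kX$ is a $v_n$-periodic equivalence for all $k\geq2p^n$, by Arone and Mahowald \cite{am}. If $X=\Omega^mX'$, then $\Phi_K(X)_W\to\{\Phi_K(P_kX)_W\}$ is a pro-isomorphism of functors of $X'$, by Propositions~\ref{prop:loops} and~\ref{prop:goodwillie}. In both cases
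\[
\Phi_K(X)_W\to\{\Tot_s\Phi_K(X_K^\bullet)_W\}_s
\]
is a pro-isomorphism. The towers of homotopy groups are then pro-constant, so the spectral sequence converges strongly to $\pi_*\Phi_K(X)_W$.

By Lemma~\ref{lem:towers}(1), the map to some stage $\Tot_{s_0}$ has a retraction, so $E_\infty^{s,*}=0$ for $s>s_0$. For loop spaces the retraction exists as a map of functors, so $s_0$ does not depend on $X'$.
\end{proof}

\begin{remark}
Suppose that $(L\Sph)_V$ lies in the thick tensor ideal generated by $E$, for instance $E=\Sph$. Then the proofs of Lemma~\ref{lem:descent} and Theorem~\ref{thm:towers} apply with $L$ in place of $L_K$, and Theorem~\ref{thm:towers} holds for $\Phi$ itself.
\end{remark}

\appendix

\section{Towers}\label{app}

Let $\D$ be a stable $\infty$-category. A tower $\{A_k\}$ in $\D$ defines an object of $\Pro(\D)$, namely the limit of the $A_k$ formed in $\Pro(\D)$. A \emph{pro-isomorphism} is an equivalence in $\Pro(\D)$. Every functor preserves pro-isomorphisms. Finite limits of towers are computed levelwise, so pro-isomorphisms are closed under finite limits and retracts. When we speak of a pro-isomorphism of functors, we take $\D$ to be the functor category.

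\begin{lemma}\label{lem:towers}\leavevmode
\begin{enumerate}
\item If $A\to\{A_k\}$ is a pro-isomorphism, then $A\to A_k$ has a retraction for large $k$.
\item Let $\{B_s\}\to\{A_{s,k}\}$ be a map from a tower to a double tower. If $B_s\to\{A_{s,k}\}_k$ is a pro-isomorphism for each $s$, then $\{B_s\}_s\to\{A_{s,k}\}_{s,k}$ is a pro-isomorphism.
\item If $A\to A^\bullet$ is a split coaugmented cosimplicial object, then $A\to\{\Tot_sA^\bullet\}$ is a pro-isomorphism.
\item Let $u_1\to u_2\to\cdots$ be a sequence of compact objects in a compactly generated $\infty$-category $\C$ whose colimit $u$ is compact. Then for every functor $G\colon\C^\op\to\D$, the map $G(u)\to\{G(u_k)\}$ is a pro-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the inverse is represented by a map $A_k\to A$. For (2), take the limit over $s$ in $\Pro(\D)$. Statement (3) is standard; see \cite[Section~3]{mathew}. For (4), the colimit functor $\Ind(\C^\omega)\to\C$ is an equivalence. So $\{u_k\}\to u$ is an equivalence of ind-objects, and we apply $G$.
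\end{proof}

\end{document}
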